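\documentclass{amsart}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\F{{\mathbf F}}
\def\O{{\mathcal O}}
\def\cA{{\mathcal A}}
\def\p{{\mathfrak p}}
\def\q{{\mathfrak q}}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}}
\def\Hom{\mathrm{Hom}}
\def\Lie{\mathrm{Lie}}
\def\Spec{\mathrm{Spec}}
\def\GL{\mathrm{GL}}
\def\Im{\mathrm{Im}}
\def\Tr{\mathrm{Tr}}
\def\tr{\mathrm{tr}}
\def\fchar{\mathrm{char}}
\def\detk{\mathrm{det}_k}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\title{Connectedness extensions and degrees of isogenies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Suppose $F$ is a field, $A$ is an abelian variety over $F$, and
$\ell\neq\fchar(F)$ is a prime. The group $\Gamma_F=\Gal(F^s/F)$ acts on the
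rational Tate module by a representation
$$\rho_A:\Gamma_F\to\GL(V_\ell(A)).$$
Write $G_A$ for the Zariski closure of its image, $G_A^0$ for the identity
component, and $F_{\Phi,\ell}(A)$ for the fixed field of
$\rho_A^{-1}(G_A^0(\Q_\ell))$. This field, the connectedness extension, is the
least extension of $F$ over which $G_A$ becomes connected. When $F$ is finitely
generated over $\Q$ it does not depend on $\ell$ (Serre \cite{letters}) and is
written $F_\Phi(A)$. We work with one arbitrary $\ell$ throughout, so Serre's
theorem enters only in the notation.

Silverberg and Zarhin \cite{SZ} studied how this field changes under twisting.
They expressed the connectedness extension of a twist in terms of $G_A$
(Theorem 3.1 and Corollary 3.2 of \cite{SZ}). They then showed that for abelian
varieties of Weil type, certain twists disconnect the group although all
endomorphisms remain defined over $F$, and they bounded or determined the
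resulting extension (Theorems 3.4 and 3.5 of \cite{SZ}). See \cite{CLV} for later
examples of such disconnectedness.

The first two results are formal. The last two rest on the fact that, for an
abelian variety of Weil type with respect to a field $k$, the $k$-linear
determinant of $\rho_A$ is a power of the cyclotomic character times a character
of finite order. In \cite{SZ} this comes from Hodge theory. Weil classes are Hodge
classes, and $G_A^0$ lies in the Mumford--Tate group by the theorem of
Piatetski-Shapiro \cite{PS}, Borovoi \cite{Borovoi}, and Deligne \cite{Deligne}.
Over number fields, the determinant can also be computed from $p$-adic Hodge
theory and class field theory (see Ribet \cite{Ribet}, \S3 of Larson--Vaintrob
\cite{LV} with its appendix by Conrad, and Proposition 14 of Fit\'e \cite{Fite}).

We prove all four results without any of these theories, and without Dieudonn\'e
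modules. Instead we reduce $A$ to a prime field $\F_p$, with Frobenius
endomorphism $\pi$, and consider
$$u=1-e+e\pi,$$
where $e$ is an integer of $k$ chosen by the Chinese remainder theorem. Since
$d\pi=0$, the differential of $u$ has a large kernel, so a large power of $p$
divides $\deg(u)$. This determines the $k$-linear determinant of $\pi$ up to a
root of unity (Lemma \ref{key}).

The idea of comparing degrees with tangent spaces comes from Shimura and
Taniyama's factorization of Frobenius in the theory of complex multiplication
(\S13 of \cite{ST}; see also \cite{Milne}). There $\pi$ lies in the field of
multiplications. Here it need not, and $u$ replaces the factorization of the ideal
$(\pi)$. Combining divisibility at primes of degree one with Weil's bound is a
device familiar from Proposition 2.7 of Ogus \cite{Ogus}. The formal twisting
arguments are those of \cite{SZ}, phrased with determinants.

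The determinant is computed in \S\ref{lemmas}. In \S\ref{main} we deduce the
results of Silverberg and Zarhin, keeping their numbering; in Theorem
\ref{central} the bound $(n,2r)$ of \cite{SZ} becomes $(n,r)$. In \S\ref{example}
we give an example where the two bounds differ.

\section{Notation and lemmas}
\label{lemmas}

Abelian varieties are non-zero, cocycles are continuous, and ring embeddings
preserve $1$. The symbols $\End$, $\Aut$, and $\Hom$ refer to maps over $F^s$
unless a field appears as a subscript, and $\End^0=\End\otimes\Q$. The field of
definition of the endomorphisms of $A$ is $F(\End(A))$. We write $\chi$ for the
$\ell$-adic cyclotomic character and $(m,n)$ for a greatest common divisor.

We use three standard facts.

\begin{enumerate}
\item[(A)] (Weil; see \S19 and \S21 of \cite{Mumford}.) An endomorphism $u$ of an
abelian variety acts on $V_\ell$ with characteristic polynomial in $\Z[T]$ and
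with determinant $\deg(u)$, where $\deg(u)=0$ if $u$ is not an isogeny. For the
Frobenius endomorphism over $\F_p$, all complex roots of this polynomial have
absolute value $\sqrt p$.

\item[(B)] If $A$ is an abelian variety over $\F_p$ and $u\in\End_{\F_p}(A)$, then
the order of the kernel of $du:\Lie(A)\to\Lie(A)$ divides $\deg(u)$. Indeed, if
$u$ is an isogeny, then the identity component of the group scheme $\ker(u)$ has
coordinate ring $\F_p[x_1,\dots,x_s]/(x_1^{p^{m_1}},\dots,x_s^{p^{m_s}})$ with all
$m_i\ge1$ (14.4 of \cite{Waterhouse}), and $s=\dim\ker(du)$.

\item[(C)] Suppose $F$ is finitely generated over $\Q$. Then $A$ extends to an
abelian scheme $\cA$ over a domain $R$ with fraction field $F$, smooth and of
finite type over $\Z[1/\ell]$. For any such $\cA$, both $\rho_A$ and $\chi$ factor
through the quotient $\pi_1(\Spec\, R)$ of $\Gamma_F$. If $\sigma$ is a Frobenius
element at a point $x:R\to\F_p$, then $\chi(\sigma)=p$, and reduction gives an
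$\End_R(\cA)$-linear isomorphism $V_\ell(A)\cong V_\ell(\cA_x)$ that carries
$\rho_A(\sigma)$ to the Frobenius endomorphism. As $p$ and $x$ vary, these
elements $\sigma$ are dense in $\pi_1(\Spec\, R)$.
\end{enumerate}

The density in (C) is Chebotarev's theorem (see Chapter 9 of \cite{NX}). It
reduces to the classical case as follows. For a connected finite \'etale Galois
cover of $\Spec\, R$, Hilbert's irreducibility theorem gives a closed point of
$\Spec(R\otimes\Q)$ with connected fiber. This fiber is an extension of number
fields with the same Galois group, and each conjugacy class is the Frobenius class
of infinitely many primes of degree one.

If $k$ is a number field, let $\O$ be its ring of integers, let $\mu(k)$ be its
group of roots of unity, and let $k_\ell=k\otimes\Q_\ell$. We write $\detk$ and
$\tr_k$ for the determinant and trace on a free $k_\ell$-module.

Suppose $F$ is finitely generated over $\Q$ and $k\subseteq\End_F^0(A)$. Fix an
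embedding of $F^s$ in $\C$. Then $V_\ell(A)=H_1(A(\C),\Q)\otimes\Q_\ell$ is free
over $k_\ell$ of rank
$$r=2\dim(A)/[k:\Q].$$
Let $n_\tau$ be the multiplicity of the embedding $\tau:k\to\C$ in
$\Lie(A)\otimes_F\C$. The pair $(A,k)$ is {\em of Weil type} if $k$ is a CM-field
and $n_\tau=n_{\bar\tau}$ for every $\tau$. Since $H_1(A(\C),\C)$ is the direct
sum of $\Lie(A)\otimes_F\C$ and its complex conjugate, we have
$n_\tau+n_{\bar\tau}=r$. Thus for a pair of Weil type every $n_\tau$ equals
$h=r/2$. As $k\otimes F$ is a product of fields, this means that
\begin{equation}
\label{free}
\Lie(A)\cong(k\otimes F)^h.
\end{equation}

\begin{lem}
\label{key}
Suppose $k$ is a number field, $p\ne\ell$ is a prime unramified in $k$, and $A$ is
an abelian variety over $\F_p$ with $\O\subseteq\End_{\F_p}(A)$. Suppose
$$V_\ell(A)\cong k_\ell^{2h}\quad\text{and}\quad\Lie(A)\cong(\O/p\O)^h$$
as modules over $k_\ell$ and $\O$, respectively. Then the Frobenius endomorphism
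$\pi$ satisfies $\detk(\pi)\in p^h\mu(k)$.
\end{lem}

\begin{proof}
Put $r=2h$ and
$$P(T)=\detk(T+\pi)=T^r+a_1T^{r-1}+\dots+a_r,$$
so that $a_r=\detk(\pi)$. For $y\in k$ and $j\ge1$, (A) gives
$$\Tr_{k_\ell/\Q_\ell}\bigl(y\,\tr_k(\pi^j)\bigr)=\tr(y\pi^j)\in\Q.$$
The trace form of $k$ is non-degenerate, so $\tr_k(\pi^j)\in k$, and $P\in k[T]$
by Newton's identities. The product of the conjugates of $P$ is the characteristic
polynomial of $-\pi$. By (A), therefore, the $a_i$ lie in $\O$, and all conjugates
of $a_r/p^h$ have absolute value $1$. By Kronecker's theorem it remains to show
that $a_r/p^h$ is integral, i.e., that $a_r\in\p^h$ for each prime $\p$ of $\O$
above $p$.

Choose $e\in\O$ with $e\equiv1\pmod{\p^h}$ and $e\equiv0\pmod\q$ for all other
primes $\q$ above $p$. Let
$$u=1-e+e\pi,\qquad b=\detk(u)=(1-e)^r+a_1(1-e)^{r-1}e+\dots+a_re^r.$$
Then $b\in\O$, and
$$b\equiv a_r\pmod{\p^h},\qquad b\equiv1\pmod\q.$$
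Since $d\pi=0$, the map $du$ is multiplication by $1-e$, and so kills the summand
$(\O/\p)^h$ of $\Lie(A)$. By (B) and (A),
$$\#(\O/\p)^h\quad\text{divides}\quad\deg(u)=N_{k/\Q}(b).$$
No prime above $p$ other than $\p$ divides $b$. Hence $b\in\p^h$, and so
$a_r\in\p^h$.
\end{proof}

\begin{prop}
\label{det}
Suppose $A$ is an abelian variety over a field $F$ finitely generated over $\Q$,
$k\subseteq\End^0_F(A)$, and $(A,k)$ is of Weil type. Let $h=\dim(A)/[k:\Q]$. Then
$$\detk(\rho_A(\sigma))=\chi(\sigma)^h$$
for every $\sigma\in\Gamma_F$ that fixes $F_\Phi(A)$ pointwise.
\end{prop}

\begin{proof}
The statement is invariant under $F$-isogeny, so we may assume
$\O\subseteq\End_F(A)$. (Take $m\geq 1$ with $m\O\subseteq\End_F(A)$, and divide
$A$ by the subgroup killed by $m\O$.) Choose $R$ and $\cA$ as in (C). After
inverting a non-zero element of $R$, we may assume that the discriminant of $k$ is
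a unit in $R$, that $\O$ acts on $\cA$, and that (\ref{free}) extends to an
isomorphism $\Lie(\cA)\cong(\O\otimes R)^h$. Lemma \ref{key} then applies to
$\cA_x$ for every $x:R\to\F_p$. By (C), the continuous character
$\detk(\rho_A)\chi^{-h}$ takes values in the finite set $\mu(k)$ on a dense subset
of $\pi_1(\Spec\, R)$, and hence everywhere.

The Weil pairing of a polarization over $F$ is multiplied by $\chi(\sigma)$ under
$\rho_A(\sigma)$. Thus $G_A$ consists of $k$-linear similitudes, and their
multiplier $\nu$ satisfies $\nu\circ\rho_A=\chi$. The regular map
$g\mapsto\detk(g)\nu(g)^{-h}$ takes finitely many values on a Zariski dense subset
of $G_A$. It is therefore identically $1$ on $G_A^0$.
\end{proof}

The next lemma and its proof are due to Deligne (see 2.3 of \cite{Kyoto}). It is
needed only for Theorem \ref{central}(iv).

\begin{lem}
\label{scalars}
If $A$ is an abelian variety over a field finitely generated over $\Q$, then
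$G_A^0$ contains the scalars.
\end{lem}

\begin{proof}
Over $\overline\Q_\ell$, the group $G_A$ contains the semisimple part
$\mathrm{diag}(\lambda_i)$ of a Frobenius element as in (C). It therefore contains
the algebraic group generated by this matrix. That group consists of the
invertible matrices $\mathrm{diag}(t_i)$ with $\prod t_i^{m_i}=1$ for all integers
$m_i$ such that $\prod\lambda_i^{m_i}=1$. Taking absolute values and using (A), we
see that $\sum m_i=0$ in each such relation. So the connected group of scalars
lies in $G_A$, and hence in $G_A^0$.
\end{proof}

\section{Connectedness extensions of twists}
\label{main}

Let $B$ be the twist of $A$ by a cocycle $c:\Gamma_F\to\Aut(A)$. By definition
there is an $F^s$-isomorphism $f:A\to B$ with $\sigma(f)=fc(\sigma)$ for all
$\sigma\in\Gamma_F$. We identify $V_\ell(B)$ with $V_\ell(A)$ by means of $f$.
Then
\begin{align}
\rho_B(\sigma)&=c(\sigma)\rho_A(\sigma),\label{rho}\\
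\sigma(fuf^{-1})&=f\,c(\sigma)uc(\sigma)^{-1}f^{-1}
\qquad\text{for }u\in\End_F^0(A).\label{end}
\end{align}
When $c$ is a homomorphism, $M$ denotes the fixed field of its kernel.

\begin{thm}
\label{general}
Suppose $F$ is any field, $\ell\ne\fchar(F)$, and $A$ is an abelian variety over
$F$ with $F_{\Phi,\ell}(A)=F$. Suppose $B$ is the twist of $A$ by a homomorphism
$c:\Gamma_F\to\Aut_F(A)$, and let $H=\Im(c)\cap G_A(\Q_\ell)$. Then:
\begin{enumerate}
\item[(i)] $\Gal(F_{\Phi,\ell}(B)/F)\cong\Im(c)/H$ via $c$,
\item[(ii)] $G_B$ is connected exactly when $\Im(c)\subseteq G_A(\Q_\ell)$,
\item[(iii)] $F_{\Phi,\ell}(B)\subseteq M$, and
$\Gal(M/F_{\Phi,\ell}(B))\cong H$ via $c$.
\end{enumerate}
\end{thm}

\begin{proof}
The representations $\rho_A$ and $\rho_B$ agree on $\ker(c)$, which has finite
index in $\Gamma_F$. Hence $G_B^0=G_A^0=G_A$. By (\ref{rho}), $\rho_B(\sigma)$
lies in this group if and only if $c(\sigma)$ does. So $F_{\Phi,\ell}(B)$ is the
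fixed field of $c^{-1}(H)$, which gives all three assertions.
\end{proof}

\begin{cor}
\label{cocycle}
Suppose $A$ is an abelian variety over a field $F$ with $F(\End(A))=F$, and $B$ is
its twist by a cocycle $c:\Gamma_F\to\Aut(A)$. Then:
\begin{enumerate}
\item[(i)] $c$ is a homomorphism, and $F(\End(B))=F$ if and only if the values of
$c$ are units of the center of $\End(A)$,
\item[(ii)] if $\ell\ne\fchar(F)$ and $F_{\Phi,\ell}(A)=F$, then the conclusions
of Theorem \ref{general} hold.
\end{enumerate}
\end{cor}

\begin{proof}
A cocycle for a trivial action is a homomorphism. Now apply (\ref{end}) and
Theorem \ref{general}.
\end{proof}

In the rest of this section $F$ is finitely generated over $\Q$, and all abelian
varieties are defined over $F$.

\begin{lem}
\label{twist}
Suppose $k\subseteq\End_F^0(A)$, $(A,k)$ is of Weil type, and $B$ is the twist of
$A$ by a homomorphism $c:\Gamma_F\to\Aut_F(A)$ whose values commute with $k$. If
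$F_\Phi(A)=F$, then $\detk(c(\sigma))=1$ for all
$\sigma\in\Gal(F^s/F_\Phi(B))$.
\end{lem}

\begin{proof}
By (\ref{end}), the action of $k$ on $B$ obtained through $f$ is defined over $F$.
The pairs $(A,k)$ and $(B,k)$ are isomorphic over $F^s$, so both are of Weil type.
Take determinants in (\ref{rho}) and apply Proposition \ref{det} to $A$ and to
$B$. This gives $\chi(\sigma)^h=\detk(c(\sigma))\chi(\sigma)^h$.
\end{proof}

\begin{thm}
\label{central}
Suppose $F(\End(A))=F$, $k$ is a CM-field in the center of $\End^0(A)$, and
$(A,k)$ is of Weil type. Let $r=2\dim(A)/[k:\Q]$. Suppose $B$ is the twist of $A$
by a character $c:\Gamma_F\to k^\times\cap\Aut(A)$ whose order $n$ does not divide
$r$. Then:
\begin{enumerate}
\item[(i)] $F(\End(B))=F$,
\item[(ii)] $F_\Phi(A)$ and $F_\Phi(B)$ are not both equal to $F$,
\item[(iii)] if $F_\Phi(A)=F$, then $F_\Phi(B)\subseteq M$, and $[M:F_\Phi(B)]$
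divides $(n,r)$, hence also $(n,2r)$,
\item[(iv)] if $F_\Phi(A)=F$, and $(n,r)=2$ or $(n,2r)=2$, then
$[M:F_\Phi(B)]=2$.
\end{enumerate}
\end{thm}

\begin{proof}
Corollary \ref{cocycle} gives (i). For the rest we may assume $F_\Phi(A)=F$. By
Theorem \ref{general}, $F_\Phi(B)\subseteq M$, and $c$ identifies
$\Gal(M/F_\Phi(B))$ with the subgroup $H=\Im(c)\cap G_A(\Q_\ell)$ of the cyclic
group $\Im(c)$ of order $n$. Since $\detk(c)=c^r$, Lemma \ref{twist} shows that
$H$ is killed by $r$. Thus $\#H$ divides $(n,r)$, which is less than $n=[M:F]$.
This proves (ii) and (iii). As $r$ is even, $(n,2r)=2$ implies $(n,r)=2$. If
$(n,r)=2$, then $-1\in\Im(c)$, so $-1\in H$ by Lemma \ref{scalars}, and $\#H=2$.
\end{proof}

\begin{thm}
\label{product}
Suppose $X$ and $Y$ are abelian varieties with $F(\End(X))=F(\End(Y))=F$ and
$\Hom(X,Y)=0$, and $\dim(X)$ is an odd multiple of $\dim(Y)$. Suppose a CM-field
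$k$ of degree $2\dim(Y)$ is embedded in $\End^0(X)$ and in $\End^0(Y)$, and
$A=X\times Y$ is of Weil type for the diagonal action of $k$. Let $M/F$ be a
quadratic extension with character $\psi$, let $Y^\psi$ be the corresponding twist
of $Y$, and let $B=X\times Y^\psi$. Then:
\begin{enumerate}
\item[(i)] $F(\End(A))=F(\End(B))=F$,
\item[(ii)] $F_\Phi(A)$ and $F_\Phi(B)$ are not both equal to $F$,
\item[(iii)] $F_\Phi(B)=M$ whenever $F_\Phi(A)=F$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $\Hom(X,Y)=0$, also $\Hom(Y,X)=0$, and $\End(A)=\End(X)\times\End(Y)$. So
$B$ is the twist of $A$ by the central character $c=(1,\psi)$, and Corollary
\ref{cocycle} gives (i). Suppose $F_\Phi(A)=F$. Then $F_\Phi(B)\subseteq M$ by
Theorem \ref{general}. Since $V_\ell(Y)$ has rank one over $k_\ell$, we have
$\detk(c)=\psi$, and so $M\subseteq F_\Phi(B)$ by Lemma \ref{twist}. This proves
(iii), and with it (ii).
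\end{proof}

\section{An example}
\label{example}

The following construction is modeled on Example 4.1 of \cite{SZ}. Let
$k=\Q(\zeta_8)$ and $K=k(\zeta_{13}+\zeta_{13}^{-1})$, so that
$$\Gal(K/\Q)\cong(\Z/8\Z)^\times\times\Z/6\Z.$$
Let $\Psi$ be the subset whose fibers over $1,7,3,5\in(\Z/8\Z)^\times$ are,
respectively,
$$\{0,1,3\},\quad\{2,4,5\},\quad\{0,1,2\},\quad\{3,4,5\}.$$
The fibers over $a$ and $-a$ are complementary, so $\Psi$ is a CM-type. The first
fiber is not a translate of any other, and no non-zero translation preserves it.
Hence $\Psi$ has trivial stabilizer and is primitive. By \S\S6, 8, and 12 of
\cite{ST}, there is an absolutely simple abelian variety $A$ of dimension $12$ and
type $(K,\Psi)$ over a number field $F$, whose endomorphism ring is the ring of
integers of $K$. Enlarge $F$ so that $F=F(\End(A))=F_\Phi(A)$.

Every fiber of $\Psi$ has three elements, so $(A,k)$ is of Weil type with $r=6$.
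Let $M/F$ be cyclic of degree $8$, and let $B$ be the twist of $A$ by an
isomorphism $\Gal(M/F)\to\mu(k)$. Here $(n,2r)=4$, while $(n,r)=2$. By Theorem
\ref{central}, all endomorphisms of $B$ are defined over $F$, and $F_\Phi(B)$ is
the extension of $F$ of degree $4$ inside $M$.

\end{document}
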